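\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CS}{Chern-Simons}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\C}{\mathcal{C}}
\begin{document}
\title{Integer Quantization of the Abelian \CS\ Coefficient
of Interacting Matter at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Abelian \CS\ coefficient induced by interacting
lattice matter at finite temperature, averaged over the holonomy
around the time circle, is an integer. The interactions have finite
range and arbitrary strength, and no energy gap is assumed. The
hypothesis is that, in the sector with one flux quantum, the zeros of
the partition function avoid a path that starts at infinite temperature
and winds once around the holonomy circle. We prove this hypothesis for
weakly interacting massive fermions. We also show that a fractional
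Hall ground state forces zeros onto this path at low temperature.
\end{abstract}
\newpage

Charged matter in three dimensions induces a \CS\ term for the gauge
field to which it couples~\cite{djt}. At zero temperature the
coefficient of this term is rigid. It has no corrections beyond one
loop~\cite{ch}. On the lattice, where it is the Hall conductance, its
quantization has been proved for large classes of interacting
systems~\cite{hall,mmmtw}. These proofs rest on the gap above the
ground state.

At a temperature $T=1/\beta$, gauge transformations can wind around the
time circle. Brali\'c, Fosco and Schaposnik~\cite{bfs} noted that this
constrains the Abelian theory in a sector with $q\neq0$ flux quanta.
Assuming that the induced parity-odd action is $F(T)$ times the \CS\
action, they found $(\theta+F(T))q\in\ZZ$, where $\theta$ is the bare
coefficient. The assumption proved too strong~\cite{dll,dgs,frs}. For a
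free Dirac fermion of mass $m$, the induced action is nonlinear in the
holonomy $\alpha=\int_0^\beta A_0\,d\tau$. Its slope per flux quantum is
\begin{equation}
\kappa(T,\alpha)=\frac12\,\frac{\sinh\beta m}{\cosh\beta m+\cos\alpha}
\pm\frac12 \;,
\label{free}
\end{equation}
where the last term comes from the regulator. Thus $\kappa(T,0)$ varies
smoothly with $T$, while the average of $\kappa$ over $\alpha$ is an
integer. The same mechanism operates in Gaussian mixed
states~\cite{hsd}.

Less is known when the matter interacts. In thermal QED$_3$,
$\kappa(T,0)$ is corrected at two loops~\cite{bdfr}. In a
one-dimensional Hubbard model, the winding number of the partition
function has been used as an order parameter, and interactions make it
jump at a finite temperature~\cite{hd}. We know of no proof, beyond free
fields, that a quantization of the \CS\ coefficient survives at $T>0$.
In a finite box the phase of the partition function winds an integer
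number of times, of course. But this integer grows with the area, and
nothing obvious makes it linear in the flux or ties it to a response
coefficient of the infinite system.

In this letter we prove both properties, for lattice matter with
finite-range interactions of any strength in a background field. The
role of the gap is taken by the absence of phase transitions, in the
sense of Yang and Lee~\cite{yl}, along one path. The outcome is the sum
rule $\int_0^{2\pi}\kappa\,d\alpha/2\pi\in\ZZ$. We derive it first in a
fixed flux sector and then at finite magnetic field. We next verify the
hypothesis for weakly interacting massive fermions, and finally relate
the integer to the ground state.

We work on a periodic square lattice of side $L$, with the electric
charge absorbed in the gauge field. Each site carries a Hilbert space of
finite dimension $d$, built from fermions, spins or both, and a charge
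$Q_x$ with eigenvalues in $\{0,\dots,M\}$. (Negative charges are removed
by a shift.) In a static field $A$ on the links, the Hamiltonian is
\begin{equation}
H=\sum_x\sum_a O_{a,x}\exp(i\,k_{a,x}\cdot A)\;.
\label{H}
\end{equation}
Here $a$ takes finitely many values. The $O_{a,x}$ are the translates of
an operator $O_a$, even in the fermions, and the $k_{a,x}$ are the
translates of an integer-valued current $k_a$ on the oriented links.
Both $O_a$ and $k_a$ are supported in the square $[0,R]^2$, with
$R\ge1$. Gauge invariance is the condition
\begin{equation}
[Q_y,O_{a,x}]=(\partial k_{a,x})(y)\,O_{a,x}\;,
\label{gauge}
\end{equation}
where $\partial k(y)$ is the net current into $y$. This covers minimally
coupled hopping, a chemical potential, and any translation-invariant,
charge-conserving interaction of finite range.

In the sector $q$ we take a field $A$ with flux $B=2\pi q/L^2$ (modulo
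$2\pi$) through every plaquette, and any fixed spatial holonomies. With
$Q=\sum_xQ_x$ and $\tr 1=1$, define
\begin{equation}
Z_{L,q}(w)=\tr\exp(-bH+\zeta Q)\;,\qquad w=(b,\zeta)\in\mathbb{C}^2\;.
\end{equation}
The thermal partition function with holonomy $\alpha$ is the value at
$w=(\beta,i\alpha)$. Consider the path that cools the system and then
performs one large gauge transformation,
\begin{equation}
\Gamma=\{(b,0):0\le b\le\beta\}\cup\{(\beta,i\alpha):0\le\alpha\le2\pi\}\;.
\end{equation}
We call a family of pairs $(L,q)$ {\it regular\/} at temperature $T$ if
there are $\delta>0$ and $L_0$ such that, for all members with
$L\ge L_0$, $Z_{L,q}$ has no zero in the open $\delta$-neighborhood
$\Omega$ of $\Gamma$. A {\it sector\/} is the family with $q$ fixed and
$L$ arbitrary. A closed {\it interval\/} $I$, of finite positive length,
stands for the family of all pairs with $2\pi q/L^2\in I$.

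The set $\Omega$ is the union of two overlapping convex sets, so it is
simply connected. For a regular family, $\log Z_{L,q}$ is therefore
holomorphic on $\Omega$, and we fix it by $\log Z_{L,q}(0)=0$. Write
$[f]=f(\beta,2\pi i)-f(\beta,0)$. Since $Z_{L,q}$ is a polynomial in
$z=e^\zeta$, the winding number
\begin{equation}
W_{L,q}=\frac{1}{2\pi i}\,[\log Z_{L,q}]
\end{equation}
is an integer, equal to the number of zeros in $|z|<1$. Below, $C$
denotes constants independent of $L$ and of the expansion order $n$.

The derivation has three ingredients. The first is the locality of the
Taylor series at $w=0$. Count $Q_x$ as one more operator $O_{a,x}$, with
zero current, and write $-bH+\zeta Q=\sum_uy_uO_u$ with $u=(a,x)$. Each
$y_u$ is either $-b\,e^{ik_u\cdot A}$ or $\zeta$. Expand
$\log\tr\exp(\sum y_uO_u)$ in monomials $\prod y_u^{m_u}$ of degree $n$.
The coefficient of a monomial depends only on the operators that occur
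in it. It vanishes unless their squares form a connected cluster,
because the trace factorizes over even operators with disjoint supports.
It also vanishes unless the total current $k=\sum m_uk_u$ has
$\partial k=0$. Indeed, by~(\ref{gauge}), conjugation by
$\exp(i\sum\chi_yQ_y)$ multiplies it by $\exp(i\chi\cdot\partial k)$ and
leaves the trace unchanged.

If $nR+2\le L$, a connected cluster lies in a box that does not wrap
around the torus. It is then a copy of a cluster in the plane, and each
planar cluster has $L^2$ translates. A conserved integer current in the
box is the boundary of an integer combination of plaquettes. Hence
$e^{ik\cdot A}=e^{iB\sigma}$, where the integer $\sigma$ is the signed
area enclosed. The total length of $k$ is $O(n)$ and the box has side at
most $nR$, so $|\sigma|\le Dn^2$ for a fixed integer $D\ge1$. We
conclude that, for $nR+2\le L$, the terms of order $n$ in
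$L^{-2}\log Z_{L,q}$ depend on $L$ and $q$ only through $B$. They are
trigonometric polynomials in $B$ of degree at most $Dn^2$.

The second ingredient carries this information to the rest of $\Omega$.
It is the interpolation method of Barvinok~\cite{barv}, applied to
quantum systems in~\cite{hms}. Fix $w\in\Omega$. By the Weierstrass
theorem there is a polynomial path from $0$ to $w$ in $\Omega$,
parametrized by $[0,1]$. It maps a thin closed rectangle around $[0,1]$
into $\Omega$. Composing with a Riemann map of the rectangle, we obtain a
holomorphic map $\phi$ from the unit disc into a compact subset of
$\Omega$, with $\phi(0)=0$ and $\phi(r)=w$ for some $0<r<1$. For a
member of a regular family with $L\ge L_0$, the function
\begin{equation}
f(t)=L^{-2}\log Z_{L,q}(\phi(t))=\sum_{n\ge1}f_nt^n
\end{equation}
is holomorphic in the disc. Since $|\tr e^X|\le e^{\|X\|}$, its real
part is bounded above by a constant $K$ independent of $L$ and $q$.
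Carath\'eodory's inequality then gives $|f_n|\le2K$.

Because $\phi(0)=0$, the coefficient $f_n$ involves only terms of order
at most $n$ in $w$. So there are trigonometric polynomials $g_n$ of
degree at most $Dn^2$, determined by~(\ref{H}) and $\phi$ alone, such
that $f_n=g_n(B)$ when $nR+2\le L$. For every member of the family with
$L\ge L_0$ and $n_*R+2\le L$ we thus have
\begin{gather}
|g_n(B)|\le2K\qquad(n\le n_*)\;,\label{nodes}\\
L^{-2}\log Z_{L,q}(w)=\sum_{n\le n_*}g_n(B)\,r^n+O(r^{n_*})\;.
\label{trunc}
\end{gather}
For $w'$ near $w$ we may use the map $\phi(t)+t(w'-w)/r$. The $g_n$ are
then polynomials in $w'$ and all bounds are uniform in $w'$. The limits
constructed below are therefore holomorphic on $\Omega$.

The third ingredient controls derivatives with respect to $B$. Let $g$
be a trigonometric polynomial of degree at most $N\ge1$. On an interval
of length $\ell\le1/N$, the maximum norms satisfy
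\begin{equation}
\|g'\|\le11N^2\ell^{-1}\|g\|\;.
\label{markov}
\end{equation}
To see this, center the interval at $0$ and put $x=\tan(B/2)$. Then
$|x|\le x_0$, with $\ell/4\le x_0\le1/(2N)$, and
$g=\tilde g(x)(1+x^2)^{-N}$. Here $\tilde g$ is a polynomial of degree
at most $2N$, with $\|\tilde g\|\le e^{1/4}\|g\|$. Markov's inequality
states that $\|\tilde g'\|\le(2N)^2x_0^{-1}\|\tilde g\|$. Inserting this
in $|g'|\le\frac12|\tilde g'|+Nx_0|g|$ gives~(\ref{markov}).

Suppose now that a single sector $q\ne0$ is regular, say with $q>0$; the
other sign is symmetric. Then~(\ref{nodes}) is known only at the points
$B_L=2\pi q/L^2$. We fill the gaps between them by an argument from
approximation theory~\cite{ez}, used in a similar way for $1/N$
expansions in~\cite{cgtv}. Put
\[
N=Dn^2\;,\qquad L_n=cn^4\;,\qquad \ell_n=2\pi q/L_n^2\;.
\]
Choose the integer $c$ so large that $L_n\ge\max(L_0,nR+2)$ and
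$22N^2\ell_n^{1/2}\le1$ for all $n\ge1$. Since
$B_L-B_{L+1}\le2B_L/L\le B_L^{3/2}$, every point of $[0,\ell_n]$ is
within $\ell_n^{3/2}$ of some $B_L$ with $L\ge L_n$. On this interval,
(\ref{nodes}) and~(\ref{markov}) give
\[
\|g_n\|\le2K+11N^2\ell_n^{1/2}\|g_n\|\le2K+\tfrac12\|g_n\|\;.
\]
Hence $\|g_n\|\le4K$. Repeated use of~(\ref{markov}) yields
\begin{equation}
|g_n^{(j)}(B)|\le4K\,(Cn^{12})^j\;,\qquad 0\le B\le\ell_n\;.
\label{derivs}
\end{equation}

Take $n_*=\lfloor(L/c)^{1/4}\rfloor$ in~(\ref{trunc}), so that
$B_L\le\ell_n$ for all $n\le n_*$, and expand each $g_n$ about $B=0$.
By~(\ref{derivs}), the Taylor remainders are summable against $r^n$. The
terms with $n>n_*$, and the error in~(\ref{trunc}), are smaller than any
power of $1/L$. Thus for every $J$, locally uniformly on $\Omega$,
\begin{equation}
\begin{split}
L^{-2}\log Z_{L,q}&=\sum_{j=0}^{J}B^jP_j+O(B^{J+1})\;,\\
P_j(w)&=\frac1{j!}\sum_{n\ge1}g_n^{(j)}(0)\,r^n\;.
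\end{split}
\label{expansion}
\end{equation}
The formula for $P_j$ does not involve $q$. These functions are
therefore the same in all regular sectors, and are properties of the
infinite system.

The term linear in the flux is $2\pi qP_1$. A bare \CS\ term would
contribute $i\theta q\alpha$, so the induced coefficient is
\begin{equation}
\kappa(T,\alpha)=2\pi\,\partial_\zeta P_1(\beta,i\alpha)\;.
\end{equation}
This is $2\pi$ times the derivative of the charge density with respect
to $B$, and is the quantity given by~(\ref{free}) in the free continuum
theory.

Define complex numbers $s$ and $\nu$ by $[P_0]=2\pi is$ and
$[P_1]=i\nu$. Then~(\ref{expansion}) gives
$W_{L,q}=sL^2+\nu q+O(L^{-2})$, and the left side is an integer. Its
second difference in $L$ tends to $2s$, so $2s\in\ZZ$. Its first
difference is $2sL+s+o(1)$, so $s\in\ZZ$. The integers $W_{L,q}-sL^2$
then converge to $\nu q$, and must equal it for large $L$. The rest of
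the asymptotic series therefore vanishes term by term. We have proved
the main result.

\medskip\noindent
{\bf (A)} {\it If a sector $q\neq0$ is regular at temperature $T$, the
expansion~(\ref{expansion}) holds, $[P_j]=0$ for all $j\ge2$, and
\begin{equation}
W_{L,q}=sL^2+\nu q\;,\qquad
\frac1{2\pi}\int_0^{2\pi}\kappa(T,\alpha)\,d\alpha=\nu\;,
\label{main}
\end{equation}
the first equality holding exactly for all large $L$. The numbers $s$
and $\nu$ are common to all regular sectors, and $s$ and $\nu q$ are
integers. If the sector $q=1$ is regular, or if two coprime sectors are,
then $\nu$ is an integer.}
\medskip

With a bare term included, a large gauge transformation changes the
phase by $2\pi(sL^2+(\theta+\nu)q)$. The sum over these transformations
vanishes unless $(\theta+\nu)q\in\ZZ$. This is the condition
of~\cite{bfs} with $F(T)$ replaced by $\nu$, now obtained without an
ansatz for the effective action. Moreover, $\nu$ is not renormalized. If
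two regular systems are joined by a continuous change of temperature and
couplings during which, for large $L$, no zero meets $|z|=1$, they have
the same $W_{L,q}$ and hence the same $\nu$.

The argument extends to a flux proportional to the area. Let an interval
$I$ be regular. For each $n$, the values of $B$ at which~(\ref{nodes})
applies are dense in $I$, so $|g_n|\le2K$ on $I$. Applying
(\ref{markov}) on subintervals of length $\min(|I|,1/N)$ gives
$|g_n^{(j)}|\le2K(Cn^6)^j$. The pressure $P(B;w)=\sum_ng_n(B)r^n$ is
therefore smooth in $B$. By~(\ref{trunc}), it differs from
$L^{-2}\log Z_{L,q}$ by $O(r^{L/R})$. With $\omega(B)=[P]/2\pi i$ we
get, uniformly in $q$,
\begin{equation}
W_{L,q}=L^2\omega(2\pi q/L^2)+o(1)\;.
\end{equation}

Let $L\to\infty$ with $2\pi q/L^2$ tending to an interior point $B$ of
$I$. The integers $W_{L,q+1}-W_{L,q}$ tend to $2\pi\omega'(B)$. This
continuous function is thus integer-valued, and so equals a constant
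$\nu\in\ZZ$. It follows that $\omega=s+\nu B/2\pi$ and
$W_{L,q}-\nu q=sL^2+o(1)$. Taking differences in $L$ as before gives
$s\in\ZZ$, and the error term then vanishes for large $L$.

\medskip\noindent
{\bf (B)} {\it If an interval $I$ is regular at temperature $T$, there
are integers $s$ and $\nu$ such that $W_{L,q}=sL^2+\nu q$ for all large
$L$ and all $q$ with $2\pi q/L^2\in I$. The charge density
$\rho=\partial_\zeta P(B;\beta,i\alpha)$ satisfies}
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}\rho\,d\alpha=s+\nu\,\frac{B}{2\pi}\;,
\qquad B\in I\;.
\label{streda}
\end{equation}

This is a finite-temperature form of the St\v{r}eda and Diophantine
relations~\cite{streda,daz}. At $T=0$, gap labeling of this kind is
known for weakly interacting fermions~\cite{mmmtw}. Here the integers
label a gap in the Lee-Yang zeros, and the coupling is unrestricted.

We now prove regularity for massive fermions with weak interactions.
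Take $M$ fermion modes of unit charge per site, and $H=H_0+V$, with both
terms of the form~(\ref{H}). Let $H_0=c^\dagger h(A)c$, and assume that
$h(A)$ has no spectrum in $(-\Delta,\Delta)$ throughout the family. Let
$V$ be a sum of normal-ordered monomials with at most $p\ge1$ creation
operators each. For such a sum $X$, let $\|X\|_*$ be the maximum, over
modes, of the sum of the moduli of the coefficients of the monomials
containing that mode. Assume $\|V\|_*\le U$.

Fix a point $(b_1,i\alpha)$ of $\Gamma$ and put $z=e^{i\alpha}$. For $w$
within a distance $\epsilon$ of it,
\begin{equation}
-bH+\zeta Q=-b_1H_0+i\alpha Q-X\;,\qquad \|X\|_*\le b_1U+C\epsilon\;,
\end{equation}
and $X$ commutes with $Q$. We expand in $X$. The unperturbed trace is
proportional to $\det(1+ze^{-b_1h})$, which is nonzero. With time
rescaled to $[0,1]$, the propagator is
\begin{equation}
\C(\tau,\tau')=\frac{1}{1+ze^{-b_1h}}\times
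\begin{cases}
e^{-(\tau-\tau')b_1h}\;, & \tau>\tau'\;,\\
-z\,e^{-(1+\tau-\tau')b_1h}\;, & \tau\le\tau'\;.
\end{cases}
\label{prop}
\end{equation}
We need a bound on its decay and a bound on its determinants.

Let $\|\C\|_1$ be the maximum of $|\C|$ summed over one mode index and
integrated over the corresponding time. For $b_1>0$,
write~(\ref{prop}) as a Cauchy integral of the resolvent of $h$. Use two
fixed rectangles in $|{\rm Re}\,E|\ge\Delta/2$ that enclose the positive
and the negative spectrum. On them the resolvent kernel decays
exponentially, uniformly in $L$ and $A$, by the Combes-Thomas
estimate~\cite{ct}. For $0\le\tau\le1$, the function
$e^{-\tau b_1E}/(1+ze^{-b_1E})$ is bounded on the right rectangle by
\[
\frac{e^{-\tau b_1\Delta/2}}{1-e^{-b_1\Delta/2}}\;,
\]
and on the left one by the same expression with $\tau\to1-\tau$. Both
bounds integrate to $2/(b_1\Delta)$. Hence $\|\C\|_1\le C_1/b_1$, with
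$C_1$ independent of $b_1$ and $\alpha$. At $b_1=0$ we have $z=1$ and
$\|\C\|_1=1/2$.

For the determinants we adapt the argument of de Siqueira Pedra and
Salmhofer~\cite{ps}. Put $G=(1-e^{-\beta\Delta})^{-1}$. For an
eigenvalue $E$ of $h$, let $\eta=b_1|E|$. Then~(\ref{prop}) is a
time-independent factor of modulus at most $G$ times one of
\[
e^{-\eta|\tau-\tau'|}\;,\qquad e^{-\eta\tau}e^{-\eta(1-\tau')}\;,\qquad
e^{-\eta(1-\tau)}e^{-\eta\tau'}\;.
\]
The choice depends only on the sign of $E$ and the time ordering. Each
of these is a scalar product of vectors of norm at most one, the first
because it is a positive definite kernel with unit diagonal. Summing
over eigenvectors, a matrix element of $\C$ equals
$\langle v^+,v'^+\rangle$ for $\tau>\tau'$ and $\langle v^-,v'^-\rangle$
otherwise. The unprimed and primed vectors depend on the first and
second argument respectively, and have norm at most $\sqrt G$.

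Introduce two species $\chi_\pm$ of auxiliary Fock fermions. The
time-ordered vacuum contraction of
$\chi_+(v^+)+\chi_-^\dagger(\bar v^-)$ with
$\chi_+^\dagger(v'^+)-\chi_-(\bar v'^-)$ is exactly $\C$, and two
operators of the same kind have zero contraction. By Wick's theorem, an
$l\times l$ determinant of propagators is, up to a sign, the vacuum
expectation of a product of $2l$ operators of norm at most $2\sqrt G$.
Its modulus is at most $(4G)^l$. The bound persists if the entries are
multiplied by scalar products $e_i\cdot e_j$ of unit vectors, since
these can be tensored with the $v$'s.

The Brydges-Battle-Federbush formula~\cite{tree} writes the truncated
expectation of $n$ monomials as a signed sum over spanning trees. Each
line of a tree contracts one field from each endpoint and carries a
propagator. The remaining fields give a determinant with entries
$(e_i\cdot e_j)\,\C$, averaged with a probability measure over unit
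vectors $e_i$ attached to the vertices. There are $n^{n-2}$ trees.
Summing from the leaves to the root, each line costs at most
$2p\|\C\|_1\|X\|_*$, and the determinant has size at most $(p-1)n+1$.
The term of order $n$ in $\log Z$ is thus bounded by
\begin{equation}
ML^2\|X\|_*\,\frac{n^{n-2}}{n!}\,
\bigl(2p\|\C\|_1\|X\|_*\bigr)^{n-1}(4G)^{(p-1)n+1}\;.
\end{equation}
The series converges, and so $Z\ne0$, when
$2pe\,(4G)^{p-1}\|\C\|_1\|X\|_*<1$.

For $b_1>0$ we have $\|\C\|_1\|X\|_*\le C_1(U+C\epsilon/b_1)$, and at
$b_1=0$ this product is at most $C\epsilon$. Put
$c_0=(4^ppe\,C_1)^{-1}$ and suppose $UG^{p-1}\le c_0$. Then every point
of $\Gamma$ has a zero-free ball whose radius is independent of $L$ and
$A$. Compactness of $\Gamma$ gives regularity. The same holds with $V$
replaced by $\lambda V$ for $|\lambda|\le1$, so the winding number is
that of the free theory. The free zeros are at $z=-e^{\beta E}$, and
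those in the unit disc correspond to $E<0$.

\medskip\noindent
{\bf (C)} {\it For the gapped fermions just described there is a
constant $c_0>0$, independent of $T$, such that the family is regular
whenever
\begin{equation}
U\le c_0\,(1-e^{-\Delta/T})^{p-1}\;.
\label{weak}
\end{equation}
In that case $W_{L,q}$ is the number of negative eigenvalues of $h(A)$.}
\medskip

A gap at $A=0$ on the infinite lattice is enough for an interval around
$B=0$. Indeed, approximate $h(0)^{-1}$ by a finite-range kernel $S$ for
which $h(0)S-1$ has absolute row and column sums below $1/4$. Dressing
$S$ with parallel transporters gives $\|h(A)S(A)-1\|\le1/4+C|B|$, so the
gap persists for small $B$. By the St\v{r}eda formula~\cite{streda},
$\nu$ is then the Chern number of the filled bands. An example with
$|\nu|=1$ is the Wilson-Dirac fermion
\[
h=\sigma_1\sin k_1+\sigma_2\sin k_2+\sigma_3(m+2-\cos k_1-\cos k_2)\;,
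\qquad -2<m<0\;,
\]
with any interaction obeying~(\ref{weak}).

For these theories the sum rule is unconditional. The proof of (A) did
not use that $H$ is Hermitian, and our bounds are uniform in complex
$|\lambda|\le1$. So $\kappa=\sum_n\lambda^n\kappa_n$ converges for
$|\lambda|<1$, and
\begin{equation}
\int_0^{2\pi}\kappa_n(T,\alpha)\,d\alpha=0\qquad\mbox{for all }n\ge1\;.
\end{equation}
This is the form in which the Coleman-Hill theorem survives at $T>0$ for
short-range interactions.

For two-body interactions, (\ref{weak}) allows all temperatures up to
order $1/U$. This order cannot be improved in general. Take decoupled
sites with energy $\Delta(n_1-n_2)-U_0(n_1-\frac12)(n_2-\frac12)$. Each
contributes a factor proportional to
$1+z^2+2ze^{-\beta U_0/2}\cosh\beta\Delta$. Its zeros lie on $|z|=1$
once $U_0T\ge\Delta^2$, because $\cosh x\le e^{x^2/2}$. This is an
elementary instance of the interaction-induced transitions
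of~\cite{hd}.

We return to arbitrary coupling and compare $\nu$ with the ground state.
Suppose that a ground state has energy $E_0$, charge $N_0$ and a charge
gap $\Delta_c$, meaning that $H-E_0\ge\Delta_c|Q-N_0|$. Neutral
excitations may be gapless. Consider
\begin{equation}
\mathcal{M}(t)=\frac1{2\pi}\int_0^{2\pi}
\log|Z_{L,q}(\beta,t+i\alpha)|\,d\alpha+\beta E_0-N_0t\;.
\end{equation}
By Jensen's formula $\mathcal{M}$ is convex, and
$\mathcal{M}'(0)=W_{L,q}-N_0$ if there is no zero on $|z|=1$. For
$|t|\le\beta\Delta_c$ the charge gap gives $\mathcal{M}\le0$.

For a lower bound, note that the coefficient of $z^{N_0}$ in $Z_{L,q}$
is at least $d^{-L^2}e^{-\beta E_0}$. Every coefficient of a polynomial
of degree at most $ML^2$ is bounded by $2^{ML^2}$ times the geometric
mean of its modulus on the unit circle, as follows from Jensen's formula
on expanding the product over its roots. Applying this in the variable
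$ze^{-t}$ gives $\mathcal{M}\ge-L^2\log(2^Md)$. Convexity now yields
$|\mathcal{M}'(0)|\le L^2\log(2^Md)/(\beta\Delta_c)$, which we combine
with (B).

\medskip\noindent
{\bf (D)} {\it Let $I$ be regular at temperature $T$. If, on arbitrarily
large tori with field $B\in I$, a ground state has charge density
$\rho_0$ and charge gap $\Delta_c$, then}
\begin{equation}
\Bigl|\rho_0-s-\nu\frac{B}{2\pi}\Bigr|\le\frac{T}{\Delta_c}\log(2^Md)\;.
\label{ground}
\end{equation}

If the ground state has $\rho_0=s_0+\nu_0B/2\pi$ at two fields in $I$,
with $\nu_0$ an integer, then $\nu=\nu_0$ at every sufficiently low
temperature at which $I$ is regular. A fractional state behaves
differently. Let $B=2\pi/l$ with $l$ a positive integer, and suppose
there is a charge gap at the Laughlin density $\rho_0=1/(3l)$. Since
$s+\nu/l$ is a multiple of $1/l$, (\ref{ground}) fails for
\[
T<\frac{\Delta_c}{3l\log(2^Md)}\;.
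\]
At each such temperature no interval containing $B$ is regular, so zeros
accumulate on $\Gamma$ as $L\to\infty$ with the field tending to $B$.
They approach either the real temperature axis, as in an ordinary
transition, or the holonomy circle, as in the transition of Roberge and
Weiss~\cite{rw}. The same conclusion holds at $B=0$ for a non-integer
density. This is a thermal counterpart of the known filling constraints
on ground states~\cite{lro}.

The results have limits. The gauge field is a background, so photon
exchange, which produces the correction found in~\cite{bdfr}, is not
covered. We have not taken a continuum limit. At strong coupling
regularity remains a hypothesis, and (D) shows that it can fail.

In topological terms, the holonomy circle and the magnetic flux pair to
give the number of Lee-Yang zeros in the unit disc. Locality at infinite
temperature, transported along $\Gamma$, makes this number a smooth
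function of the flux density times the area, up to errors that vanish.
An integer of that form has to be $sL^2+\nu q$. The coefficient
$\kappa(T,0)$ may depend on the temperature and on every coupling, but
its average over the holonomy cannot change until a zero reaches the
path.

\end{document}
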